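\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nrm}[1]{\Vert#1\Vert}

\begin{document}

\title{A short proof of non-uniqueness in elastodynamics with the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao and Qu proved that the two-dimensional equations of elastodynamics, under a null condition, have a non-zero weak solution $u\in C^1([0,T]\times\T^2)$ with zero initial data. We give a short, self-contained proof of their theorem. The main point is an explicit symmetric stress that balances a high-frequency elastic wave up to a bounded, weakly vanishing force. With this formula, the convex integration scheme needs no mollification, hierarchy of frequencies, local inverse of the divergence, angular momentum correction or energy estimate.
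\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a homogeneous, isotropic, hyperelastic body of unit reference density on $\T^2=\R^2/2\pi\Z^2$, initially undeformed and at rest. Its displacement $u:[0,T]\times\T^2\to\R^2$ satisfies
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\pa_{tt}u-\Div P(\Id+\nabla u)=0,&&(t,x)\in(0,T)\times\T^2,\\
&u(0,x)=\pa_tu(0,x)=0,&&x\in\T^2,
\end{aligned}
\right.
\end{equation}
where $P$ is the first Piola--Kirchhoff stress. Mao and Qu \cite{MQ} showed that, under a null condition, $u\equiv0$ is not the only $C^1$ weak solution. Our aim is a simpler proof of this fact.

\subsection{Basic concepts and notation}

Write $F=\Id+\nabla u$, $J=\det F$ and $D=F^\top F-\Id$. The invariants $j_1=\tr D$ and $j_2=\det D$ coincide with those of $FF^\top-\Id$. The stored energy is a smooth function $\sigma(j_1,j_2)$, and $\sigma_r$, $\sigma_{rs}$, $\sigma_{111}$ denote its partial derivatives at the origin. By the chain rule, $P=\pa\sigma/\pa F$ has the form
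\begin{equation}\label{stress}
P(F)=F\Sigma(F),\qquad
\Sigma(F)=2\frac{\pa\sigma}{\pa j_1}\Id+2\frac{\pa\sigma}{\pa j_2}\,(j_1\Id-D),
\end{equation}
and the second Piola--Kirchhoff stress $\Sigma(F)$ is symmetric. We always assume $\sigma_1=0$. Then $\Sigma(\Id)=0$, and the differential of $\Sigma$ at the identity is
\begin{equation}\label{Lame}
\rd\Sigma(\Id)[H]=\lambda(\tr H)\Id+\mu(H+H^\top),\qquad \lambda=4(\sigma_{11}+\sigma_2),\quad\mu=-2\sigma_2 .
\end{equation}
We use the notion of solution in \cite{MQ}.

\begin{df}[Weak solution]\label{weak}
A map $u\in C([0,T];H^1(\T^2))\cap C^1([0,T];L^2(\T^2))$ with $u(0)=\pa_tu(0)=0$ is a weak solution of \eqref{system} if $P(F)\in L^2((0,T)\times\T^2)$, $\pa_{tt}u\in L^2(0,T;H^{-1}(\T^2))$, and
\[
\int_0^T\!\!\int_{\T^2}\big(\pa_tu\cdot\pa_t\varphi-P(F):\nabla\varphi\big)\,\rd x\,\rd t=0
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\T^2;\R^2).
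\]
\end{df}

Null conditions come from the theory of small smooth solutions. Christodoulou \cite{Chr} and Klainerman \cite{Kla} used them to obtain global existence for nonlinear wave equations in three dimensions. Sideris \cite{Sid} and Agemi \cite{Age} did the same for elastic waves.

On the side of non-uniqueness, De Lellis--Sz\'ekelyhidi \cite{DS} constructed continuous Euler flows by an iteration modeled on Nash's $C^1$ isometric embeddings \cite{Nash}. Non-unique continuous solutions of hyperbolic systems were later found by Giri--Kwon \cite{GK} for the isentropic Euler equations, and by Chen--Vasseur--Yu \cite{CVY} for a class of $2\times2$ systems in one dimension. Mao and Qu obtained non-unique $C^{1,\alpha}$ solutions of a Lam\'e system with a particular quadratic nonlinearity in \cite{MQL}, and treated \eqref{system} in \cite{MQ}. We know of no other proof of the theorem in \cite{MQ}.

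\subsection{Structure assumptions and the main result}

Our hypotheses on the stored energy are
\begin{equation}\label{assumptions}
\begin{gathered}
\sigma_1=0,\qquad \lambda+2\mu=4\sigma_{11}>0,\qquad\lambda+\mu\neq0,\\
3\sigma_{11}+2\sigma_{111}=0,\qquad
\sigma^*:=2\sigma_{11}+8\sigma_{12}+2\sigma_2+4\sigma_{111}\neq0.
\end{gathered}
\end{equation}
The second line is the null condition of \cite{MQ}.

\begin{thm}\label{main}
Let $T>0$, and let $\sigma$ be smooth and satisfy \eqref{assumptions}. Then \eqref{system} has a nontrivial weak solution $u\in C^1([0,T]\times\T^2)$. In fact, it has infinitely many.
\end{thm}

\begin{Rmk}
The main theorem of \cite{MQ} is stated for
$\sigma=\sum_r\sigma_rj_r+\frac12\sum_{r,s}\sigma_{rs}j_rj_s+\frac16\sigma_{111}j_1^3$
with $\sigma_1=0$, $\lambda>0$, $\mu>0$, $\sigma_{11}\sigma_{22}>\sigma_{12}^2$ and the null condition. These hypotheses imply \eqref{assumptions}, so Theorem \ref{main} contains that theorem. Remarks in \cite{MQ} already point out that the polynomial form and the sign conditions can be relaxed.
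\end{Rmk}

\subsection{Difficulties and strategies}

We keep the framework of \cite{MQ}. The equation is relaxed by an error $\Div(FR)$ with $R$ symmetric. This error is reduced by longitudinal waves carrying a small transverse component. The waves are added one direction at a time, as in \cite{Nash,LX}. The simplification comes from the treatment of three difficulties.

\emph{Symmetry of the error.} The waves can only cancel a symmetric $R$, so symmetry must survive each step. In \cite{MQ} this is achieved with a local inverse of the divergence based on Isett--Oh \cite{IO}. That operator requires zero angular momentum in every cell, which is enforced by further perturbations solving a system of ODEs. A global inverse is avoided there because its H\"older estimate loses a power of the frequency. Here we write down the non-negligible part of the new stress explicitly, in symmetric form; see \eqref{Z}. The force left over is bounded and tends weakly to zero. A global inverse with an integrable kernel turns it into a uniformly small stress, and angular momentum never enters.

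\emph{Variable wave speed.} We freeze the speed by a partition of unity in its range, a device from \cite{DS} that is also used in \cite{CVY}. We give all the pieces the same temporal frequency and distinct wave numbers. Every cross term then oscillates in space, and no decomposition into space-time cells is needed.

\emph{Choice of parameters.} Only $C^1$ regularity is claimed, so we follow \cite{Nash} and choose each frequency last. No bounds on higher derivatives are propagated, and nothing is mollified. The limit stays uniformly close to a starting map of our choice, so it is nontrivial without any energy estimate.

\subsection{Organization of the paper}

Section \ref{sec:outline} states the two propositions that drive the iteration. Section \ref{sec:div} provides the inverse of the divergence. The perturbation is built in Section \ref{sec:pert}, and the resulting error is estimated in Section \ref{sec:error}. Section \ref{sec:proof} completes the proof of Theorem \ref{main}.

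\section{Outline of the induction scheme}\label{sec:outline}

Fields are defined on $[0,T]\times\T^2$, and $\nabla$ and $\Div$ act in $x$. We use $(\Div A)_i=\pa_jA_{ij}$, $a\otimes b=ab^\top$, and the operator norm for matrices. We write $\nrm{\cdot}$ for the supremum norm, $\nrm{u}_{C^1}=\nrm{u}+\nrm{\pa_tu}+\nrm{\nabla u}$, and $\bar f(t)$ for the spatial mean of $f$. The letter $C$ denotes constants that depend only on $\sigma$.

\begin{df}
An approximate solution is a smooth pair $(u,R)$, with $R$ a symmetric matrix field, such that
\begin{equation}\label{approx}
\pa_{tt}u=\Div\big(F(\Sigma(F)+R)\big),\qquad F=\Id+\nabla u.
\end{equation}
We call $R$ the Reynolds error.
\end{df}

The theorem follows by iterating the next statement.

\begin{pp}[Inductive proposition]\label{stage}
There are $\eps_1>0$ and $M\geq1$, depending only on $\sigma$, with the following property. Let $(u,R)$ be an approximate solution that vanishes for $t<t_0$ and satisfies
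\[
\nrm{\nabla u}\leq\eps_1,\qquad\nrm{R}\leq\delta^2,\qquad0<\delta\leq\eps_1.
\]
Then for every $\eta>0$ there is an approximate solution $(u',R')$ that vanishes for $t<t_0-\eta$ and satisfies
\[
\nrm{u'-u}\leq\eta,\qquad\nrm{u'-u}_{C^1}\leq M\delta,\qquad\nrm{R'}\leq\delta^2/4.
\]
\end{pp}

It is proved by three applications of the following step, which removes a rank-one piece of the error.

\begin{pp}[One direction]\label{step}
There is $\eps_0\in(0,1]$, depending only on $\sigma$, with the following property. Let $n$ be a unit vector with $5n\in\Z^2$, and put $N=\Id-n\otimes n$. Let $(u,R)$ be an approximate solution and $a$ a smooth real function, with
\[
\nrm{\nabla u}\leq\eps,\qquad\nrm{R}\leq\eps,\qquad\nrm{a}\leq\delta,\qquad0<\delta\leq\eps\leq\eps_0.
\]
Then for every $\eta>0$ there is an approximate solution $(u',R')$ such that
\begin{equation}\label{step estimates}
\nrm{u'-u}\leq\eta,\qquad\nrm{u'-u}_{C^1}\leq C\delta,\qquad\nrm{R'-R+\sigma^*a^2N}\leq C\eps\delta^2.
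\end{equation}
If $a=0$ for $t<t_0$, then $(u',R')=(u,R)$ for $t<t_0$.
\end{pp}

\section{Defining an inverse of the divergence}\label{sec:div}

Let $u$ be smooth with $\nrm{\nabla u}\leq\frac12$, and put $y=x+u(t,x)$. Then $\frac14\leq J\leq\frac94$ and $|F^{-1}|\leq2$. By the contraction principle and the inverse function theorem, $y(t,\cdot)$ is a diffeomorphism of $\T^2$ whose inverse is jointly smooth in time and space.

For a smooth symmetric matrix field $S(t,z)$, define the symmetric field $S^u=JF^{-1}(S\circ y)F^{-\top}$, where $(S\circ y)(t,x)=S(t,y(t,x))$. The rows of the cofactor matrix $JF^{-\top}$ are divergence free, so the chain rule gives the Piola identity
\begin{equation}\label{Piola}
\Div(FS^u)=J\,(\Div S)\circ y.
\end{equation}
We combine it, as in \cite{MQ}, with a symmetric inverse of the divergence in the variable $z$. For the latter we take the two-dimensional form of the operator in \cite{DS}. The estimate involves the weak norm
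\[
\nrm{f}_*=\sup\Big\{\Big|\int_{\T^2}f(t,x)\varphi(x)\,\rd x\Big|:\ t\in[0,T],\ \varphi\in C^1(\T^2),\ |\varphi|\leq1,\ |\nabla\varphi|\leq1\Big\}.
\]

\begin{lm}\label{inverse}
Let $u$ be as above. For each smooth vector field $f$ there is a smooth symmetric matrix field $\cR_uf$ such that
\[
\Div(F\,\cR_uf)=f-\bar f,
\]
and $\cR_uf$ vanishes at every time at which $f$ does. For each $\rho>0$ there is a constant $C_\rho$, independent of $u$ and $f$, such that
\begin{equation}\label{inverse estimate}
\nrm{\cR_uf}\leq\rho\nrm{f}+C_\rho\nrm{f}_*.
\end{equation}
In particular, $\nrm{\cR_uf}\leq C\nrm{f}$.
\end{lm}

\begin{proof}
Subtracting $\bar f$ at most doubles both norms of $f$, so we may assume $\bar f=0$. Define $\phi$ by $\phi\circ y=f/J$. Then $\phi$ has zero mean and $\nrm{\phi}\leq4\nrm{f}$. Let $\psi$ be the mean-zero solution of $\Delta\psi=\phi$ on $\T^2$, and put
\[
S=\nabla\psi+(\nabla\psi)^\top-(\Div\psi)\Id,\qquad\cR_uf=S^u.
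\]
Since $\Div S=\Delta\psi=\phi$, \eqref{Piola} gives $\Div(F\,\cR_uf)=f$. The construction is linear in $f$ and is carried out at each time separately.

We have $S=\mathcal K*\phi$, where the entries of $\mathcal K$ are linear combinations of first derivatives of the Green function of $\T^2$. That function is smooth away from the origin and equals $\frac1{2\pi}\log|z|$ plus a smooth function near it. Hence $\mathcal K\in L^1(\T^2)$. Choose a smooth $\mathcal K_\rho$ with $\nrm{\mathcal K-\mathcal K_\rho}_{L^1}\leq\rho$. Changing variables,
\[
S(t,z)=\big((\mathcal K-\mathcal K_\rho)*\phi\big)(t,z)+\int_{\T^2}\mathcal K_\rho\big(z-y(t,x)\big)f(t,x)\,\rd x.
\]
The first term is at most $C\rho\nrm{f}$. Since $|\nabla y|\leq\frac32$, the second is at most $C\nrm{\mathcal K_\rho}_{C^1}\nrm{f}_*$. Finally $\nrm{S^u}\leq9\nrm{S}$, and \eqref{inverse estimate} follows after renaming $\rho$.
\end{proof}

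\section{Definition of the perturbation}\label{sec:pert}

In this section and the next we prove Proposition \ref{step}. Only finitely many vectors $n$ are allowed there, so the constants can be taken independent of $n$.

\subsection{Definition of building blocks}

The first lemma chooses the polarization of the wave. It is the only place where the null condition is used.

\begin{lm}\label{blocks}
For $F$ near $\Id$ there are a number $\gamma$ and a vector $\beta$, depending smoothly on $F$ and equal to $4\sigma_{11}$ and $n$ at $F=\Id$, such that the symmetric matrix $A=\rd\Sigma(F)[F\beta\otimes n]$ satisfies
\begin{equation}\label{eigen}
An=\gamma\beta,\qquad\beta\cdot n=1.
\end{equation}
Moreover, for $F$ near $\Id$ and small $h\in\R$,
\begin{equation}\label{Taylor}
\Big|\Sigma(F+hF\beta\otimes n)-\Sigma(F)-hA-h^2\Big(\sigma^*N-\frac{\gamma}{1+h}\,\beta\otimes\beta\Big)\Big|\leq C\big(|F-\Id|+|h|\big)h^2.
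\end{equation}
\end{lm}

\begin{proof}
Consider the linear map $v\mapsto\rd\Sigma(F)[Fv\otimes n]\,n$ on $\R^2$. By \eqref{Lame}, at $F=\Id$ it is $v\mapsto\mu v+(\lambda+\mu)(v\cdot n)n$. Its eigenvalue $\lambda+2\mu=4\sigma_{11}$ has eigenvector $n$, and is simple because $\lambda+\mu\neq0$. The implicit function theorem gives $\gamma$ and $\beta$.

The matrix inside the absolute value in \eqref{Taylor} is smooth in $(F,h)$ and vanishes to second order at $h=0$. It therefore equals $h^2Q(F,h)$ with $Q$ smooth, and we only need to show $Q(\Id,0)=0$. At the matrix $\Id+hn\otimes n$ we have $D=s\,n\otimes n$, $j_1=s$ and $j_2=0$, where $s=2h+h^2$. So \eqref{stress} gives
\[
\Sigma(\Id+hn\otimes n)=(2\sigma_{11}s+\sigma_{111}s^2)\Id+(2\sigma_2s+2\sigma_{12}s^2)N+O(|s|^3).
\]
The coefficient of $h^2$ is
\begin{equation}\label{null}
(2\sigma_{11}+4\sigma_{111})\Id+(2\sigma_2+8\sigma_{12})N=\sigma^*N+(2\sigma_{11}+4\sigma_{111})\,n\otimes n.
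\end{equation}
By the null condition, $2\sigma_{11}+4\sigma_{111}=-4\sigma_{11}=-\gamma(\Id)$. Hence $Q(\Id,0)=0$.
\end{proof}

\subsection{Definition of the perturbation}

Let $(u,R)$, $a$, $\eps$, $\delta$ be as in Proposition \ref{step}, with $\eps_0$ small. Evaluate $\gamma$, $\beta$, $A$ at $F=\Id+\nabla u$, and set
\[
\Pi=\Sigma(F)+R,\qquad b=F\beta,\qquad c=(\gamma+n\cdot\Pi n)^{1/2}.
\]
Since $\nrm{\Pi}+\nrm{\gamma-4\sigma_{11}}\leq C\eps$, the wave speed $c$ is smooth and $C^{-1}\leq c\leq C$.

Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{k\in\Z}\chi(s-k)^2=1$ for all $s\in\R$. For a large number $\omega$, put
\[
a_k=\sqrt2\,a\,\chi(\omega/c-k).
\]
Only finitely many $a_k$ are not identically zero, and all their indices satisfy $k\geq\omega/C\geq1$. Sums below run over these indices. Put $c_k=\omega/k$. Where $a_k\neq0$ we have $|c_k-c|\leq c/k\leq C/\omega$. At most two of the $a_k$ are non-zero at any point. We can therefore fix $\omega$ so large that
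\begin{equation}\label{partition}
\sum_ka_k^2=2a^2,\qquad\sum_k|a_k|\leq2\delta,\qquad|c_k^2-c^2|\leq\eps\delta\quad\text{where }a_k\neq0.
\end{equation}

The last parameter is a large positive integer $\kappa$ divisible by $5$. From now on, $O(\cdot)$ denotes a uniform bound whose constant may depend on everything chosen so far, but not on $\kappa$. Define the phases and the perturbation by
\begin{equation}\label{w}
\xi_k=\kappa(k\,n\cdot x-\omega t),\qquad w=\sum_k\frac{a_kb}{\kappa k}\sin\xi_k.
\end{equation}
The field $w$ is periodic in $x$ because $\kappa n\in\Z^2$. We also set
\[
h=\sum_ka_k\cos\xi_k,\qquad g=\sum_k(c_k^2-c^2)a_k\cos\xi_k.
\]
By \eqref{partition},
\begin{equation}\label{hg}
\nrm{h}\leq2\delta\leq\tfrac12,\qquad\nrm{g}\leq2\eps\delta^2.
\end{equation}
Let $F'=F+\nabla w$, and let $F^\sharp=F+h\,b\otimes n=F(\Id+h\,\beta\otimes n)$ be its principal part. Then $F'-F^\sharp=\sum_k(\kappa k)^{-1}\nabla(a_kb)\sin\xi_k$, and so
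\begin{equation}\label{sharp}
\nrm{F'-F^\sharp}=O(\kappa^{-1}),\qquad\nrm{\nabla(F'-F^\sharp)}=O(1).
\end{equation}
Differentiating \eqref{w} also gives
\begin{equation}\label{w estimates}
\nrm{w}=O(\kappa^{-1}),\qquad\nrm{\pa_tw}+\nrm{\nabla w}\leq C\delta+O(\kappa^{-1}).
\end{equation}

The increment of the stress is the symmetric matrix
\begin{equation}\label{Z}
Z=hA+\frac{g-\gamma h^2}{1+h}\,\beta\otimes\beta+\sigma^*(h^2-a^2)N.
\end{equation}
By \eqref{eigen} and the symmetry of $A$,
\[
(\beta\otimes n)A=\gamma\,\beta\otimes\beta,\qquad(\beta\otimes n)(\beta\otimes\beta)=\beta\otimes\beta,\qquad(\beta\otimes n)N=0.
\]
Thus the two terms $\pm\gamma h^2\beta\otimes\beta$ cancel in the product below, and we obtain the exact identity
\begin{equation}\label{key}
(\Id+h\,\beta\otimes n)Z=hA+g\,\beta\otimes\beta+\sigma^*(h^2-a^2)N.
\end{equation}

\section{Estimates on the new Reynolds error}\label{sec:error}

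\subsection{Estimates on the residual force}

\begin{lm}\label{residual}
The vector field $f=\pa_{tt}(u+w)-\Div\big(F'(\Pi+Z)\big)$ satisfies $\nrm{f}=O(1)$ and $\nrm{f}_*=O(\kappa^{-1})$.
\end{lm}

\begin{proof}
Since $\pa_{tt}u=\Div(F\Pi)$, we can write
\[
f=(\pa_{tt}w-\Div B)-\Div Y,\qquad B=F^\sharp(\Pi+Z)-F\Pi,\qquad Y=(F'-F^\sharp)(\Pi+Z).
\]
As $1+h\geq\frac12$, we have $\nrm{\Pi+Z}=O(1)$ and $\nrm{\nabla(\Pi+Z)}=O(\kappa)$. By \eqref{sharp}, $\nrm{\Div Y}=O(1)$ and $\nrm{\Div Y}_*\leq C\nrm{Y}=O(\kappa^{-1})$.

It remains to treat $\pa_{tt}w-\Div B$. We have $B=h\,b\otimes\Pi n+F(\Id+h\,\beta\otimes n)Z$, so \eqref{key} gives
\[
B=\sum_kB_k\cos\xi_k+\sigma^*(h^2-a^2)FN,\qquad B_k=a_k\big(b\otimes\Pi n+FA+(c_k^2-c^2)\,b\otimes\beta\big).
\]
The matrices $B_k$ do not depend on $\kappa$. By \eqref{eigen} and the definition of $c$,
\[
B_kn=a_k\big(n\cdot\Pi n+\gamma+c_k^2-c^2\big)b=c_k^2a_kb.
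\]
Since $\nabla\xi_k=\kappa kn$ and $\pa_t\xi_k=-\kappa kc_k$, it follows that
\begin{align*}
\pa_{tt}w&=\sum_k\Big(-\kappa kc_k^2a_kb\sin\xi_k-2c_k\pa_t(a_kb)\cos\xi_k+\frac{\pa_{tt}(a_kb)}{\kappa k}\sin\xi_k\Big),\\
\Div\sum_kB_k\cos\xi_k&=\sum_k\Big(-\kappa kc_k^2a_kb\sin\xi_k+(\Div B_k)\cos\xi_k\Big).
\end{align*}
The terms of order $\kappa$ are the same in both lines. Next, $\sum_ka_k^2=2a^2$ gives
\[
h^2-a^2=\frac12\sum_{k,l}a_ka_l\cos(\xi_k+\xi_l)+\frac12\sum_{k\neq l}a_ka_l\cos(\xi_k-\xi_l).
\]
Because $Nn=0$, derivatives of these phases do not contribute to the divergence:
\[
\Div\big(a_ka_l\cos(\xi_k\pm\xi_l)FN\big)=\cos(\xi_k\pm\xi_l)\Div(a_ka_lFN).
\]
Hence, up to a term of size $O(\kappa^{-1})$, the field $\pa_{tt}w-\Div B$ is a fixed finite sum of terms $\psi\cos\big(\kappa(j\,n\cdot x-\tau t)\big)$. Here $\psi$ is smooth and independent of $\kappa$, $\tau\in\R$, and $j$ is a \emph{non-zero} integer: it is $k$, or $k+l$, or $k-l$ with $k\neq l$. Each such term is $O(1)$. One integration by parts in the direction $n$ shows that its weak norm is $O(\kappa^{-1})$.
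\end{proof}

\subsection{Definition of the new Reynolds error and proof of Proposition \ref{step}}

Put $u'=u+w-\bar w$, so that $\Id+\nabla u'=F'$. By \eqref{w estimates}, the first two estimates in \eqref{step estimates} hold for large $\kappa$. In particular $\nrm{\nabla u'}\leq C\eps\leq\frac12$, and we may define
\[
E=\cR_{u'}f,\qquad R'=\Pi+Z+E-\Sigma(F').
\]
Both fields are smooth and symmetric. Since $\pa_{tt}u$ is a divergence, $\bar f=\pa_{tt}\bar w$. Therefore
\[
\pa_{tt}u'=\Div\big(F'(\Pi+Z)\big)+f-\bar f=\Div\big(F'(\Pi+Z+E)\big)=\Div\big(F'(\Sigma(F')+R')\big),
\]
so $(u',R')$ is an approximate solution. If $a=0$ for $t<t_0$, then $w$, $Z$, $f$ and $E$ vanish for $t<t_0$, and $(u',R')=(u,R)$ there.

Substituting \eqref{Z} into the definition of $R'$, we find
\begin{align*}
R'-R+\sigma^*a^2N={}&\Big[\Sigma(F)+hA+h^2\Big(\sigma^*N-\frac{\gamma}{1+h}\,\beta\otimes\beta\Big)-\Sigma(F^\sharp)\Big]+\frac{g}{1+h}\,\beta\otimes\beta\\
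&+\big[\Sigma(F^\sharp)-\Sigma(F')\big]+E.
\end{align*}
By \eqref{Taylor} and \eqref{hg}, the two terms on the first line are at most $C\eps\delta^2$. The third term is $O(\kappa^{-1})$ by \eqref{sharp}. For the last, Lemmas \ref{inverse} and \ref{residual} give $\nrm{E}\leq\rho\,O(1)+C_\rho\,O(\kappa^{-1})$ for every $\rho>0$. Thus $\nrm{E}\to0$ as $\kappa\to\infty$. Taking $\kappa$ large proves the third estimate in \eqref{step estimates}. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Proof of Proposition \ref{stage}}

Take $n_1=(1,0)$, $n_2=(0,1)$ and $n_3=(\frac35,\frac45)$. The matrices $N_i=\Id-n_i\otimes n_i$ form a basis of the symmetric $2\times2$ matrices. Since $\sigma^*\neq0$, we can write
\[
R=\sigma^*\sum_{i=1}^3r_iN_i,\qquad r_i\text{ smooth},\qquad\nrm{r_i}\leq K\delta^2,
\]
where $K$ is an absolute constant divided by $|\sigma^*|$. Choose a smooth $\theta:\R\to[0,1]$ with $\theta(t)=0$ for $t\leq t_0-\eta$ and $\theta(t)=1$ for $t\geq t_0$. The amplitudes
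\[
a^{(i)}=\theta(t)\,(2K\delta^2+r_i)^{1/2}
\]
are smooth and satisfy $\nrm{a^{(i)}}\leq2\sqrt K\delta$. As $\theta^2R=R$,
\begin{equation}\label{decomposition}
\sigma^*\sum_{i=1}^3(a^{(i)})^2N_i=R+S,\qquad S(t)=2K\sigma^*\delta^2\theta(t)^2\sum_{i=1}^3N_i.
\end{equation}

Apply Proposition \ref{step} three times in succession, with $(a,n)=(a^{(i)},n_i)$ for $i=1,2,3$, and with $2\sqrt K\delta$ and $\eta/3$ in place of $\delta$ and $\eta$. Each application changes the displacement by at most $C\delta$ in $C^1$, and the Reynolds error by at most $C\delta^2$. These constants do not depend on $\eps$. Hence all three applications are allowed with $\eps=C_1\eps_1$, for some $C_1$ depending only on $\sigma$, provided $C_1\eps_1\leq\eps_0$. We obtain an approximate solution $(u',R'')$ that vanishes for $t<t_0-\eta$. Adding the three estimates \eqref{step estimates} and using \eqref{decomposition},
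\[
\nrm{u'-u}\leq\eta,\qquad\nrm{u'-u}_{C^1}\leq M\delta,\qquad\nrm{R''+S}\leq C\eps_1\delta^2,
\]
where $M\geq1$ depends only on $\sigma$.

It remains to remove $S$. For small $\eps_1$ we have $\nrm{\nabla u'}\leq C\eps_1\leq\frac12$. Since $S$ depends only on $t$, \eqref{Piola} gives $\Div(F'S^{u'})=0$, where $F'=\Id+\nabla u'$. So $(u',R')$ with $R'=R''+S^{u'}$ is also an approximate solution, and it vanishes for $t<t_0-\eta$. Finally,
\[
\nrm{R'}\leq\nrm{R''+S}+\nrm{S^{u'}-S}\leq C\eps_1\delta^2+C\nrm{\nabla u'}\nrm{S}\leq C\eps_1\delta^2.
\]
This is at most $\delta^2/4$ once $\eps_1$ is small enough. \qed

\subsection{Proof of Theorem \ref{main}}

Fix a smooth $\zeta:[0,T]\to[0,1]$ with $\zeta=0$ on $[0,T/2]$ and $\zeta(T)=1$. For $0<s\leq\frac12$, put
\[
u_0=s\,\zeta(t)\,(\sin x_1,0)^\top,\qquad f_0=\pa_{tt}u_0-\Div P(\Id+\nabla u_0),\qquad R_0=\cR_{u_0}f_0.
\]
Then $\nrm{u_0}=\nrm{\nabla u_0}=s$ and $\bar f_0=0$. By Lemma \ref{inverse}, $(u_0,R_0)$ is an approximate solution that vanishes for $t<T/2$. It satisfies $\nrm{R_0}\leq C\nrm{f_0}\leq C_2s$, where $C_2>0$ depends only on $\sigma$ and $\zeta$. Set
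\[
\delta_q=2^{-q}(C_2s)^{1/2},\qquad\eta_q=2^{-q-3}\min\{s,T\},\qquad q\geq0,
\]
and take $s$ so small that $s+2M\delta_0\leq\eps_1$.

Apply Proposition \ref{stage} repeatedly, with $\delta=\delta_q$ and $\eta=\eta_q$. This produces approximate solutions $(u_q,R_q)$ that vanish for $t<T/2-\sum_{p<q}\eta_p$ and satisfy
\[
\nrm{R_q}\leq\delta_q^2,\qquad\nrm{u_{q+1}-u_q}\leq\eta_q,\qquad\nrm{u_{q+1}-u_q}_{C^1}\leq M\delta_q.
\]
The induction can always be continued, because $\nrm{\nabla u_q}\leq s+M\sum_{p<q}\delta_p\leq\eps_1$.

Thus $u_q$ converges in $C^1([0,T]\times\T^2)$ to a map $u$, and $R_q\to0$ uniformly. All the pairs $(u_q,R_q)$ vanish for $t<T/4$, so $u(0)=\pa_tu(0)=0$. Test \eqref{approx} for $(u_q,R_q)$ against $\varphi\in C_c^\infty([0,T)\times\T^2;\R^2)$ and let $q\to\infty$. This gives the integral identity in Definition \ref{weak}. The field $P(\Id+\nabla u)$ is continuous, so it lies in $L^2$, and $\pa_{tt}u=\Div P(\Id+\nabla u)\in L^2(0,T;H^{-1}(\T^2))$. Hence $u$ is a weak solution of \eqref{system}.

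Finally, $\nrm{u-u_0}\leq\sum_q\eta_q\leq s/4$, so
\[
\tfrac34s\leq\nrm{u}\leq\tfrac54s.
\]
In particular $u\not\equiv0$. Replacing $s$ by $s/2,s/4,\dots$ gives infinitely many distinct solutions. \qed

\end{document}
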